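# Perpetual energy exchange and localization in the asymmetric Fermi–Pasta–Ulam chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy exchange between the two halves of a periodic (α–β) FPU chain, and its replacement by localization, have been described by a three-mode asymptotic model with renormalized constant β₁ = β − 4α²/3. We prove that both regimes are realized for all time by exact solutions of the full chain, for any β₁ > 0 and all large even N. On the exchanging orbits, the state after half a period is exactly the initial state translated by N/2 sites. They exist at a dense set of excitation levels, with no upper bound. Localized breathing orbits exist at a dense set of levels above the instability threshold of the π-mode. The energy profiles are given by elliptic functions, with relative error O(1/N) uniformly in time.

## 1. Introduction

Manevitch and Smirnov [1] explained energy localization in the β-FPU ring by the resonance of the π-mode with its two neighbours. They described it through "effective particles" and Limiting Phase Trajectories (LPTs). Smirnov, Shepelev and Manevitch [2] extended this picture to the asymmetric chain, where β is replaced by β₁ = β − 4α²/3. The same combination governs modulational instability [3]. In terms of X = NE, where E is the energy, they found that the π-mode loses stability at X_c = π²/3β₁ and that exchange along the LPT stops at 16X_c/9.

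This description is formal, and it omits modes whose excitation is of the same order as that of the retained ones. It also leaves open whether the exchange can last, since each beat could lose energy to the other phonons.

The rigorous results known to us do not settle this question. Schneider [4] justified the nonlinear Schrödinger (NLS) approximation on the infinite chain, for a bounded interval of slow time. James [5] constructed exact breathers, whose envelopes are stationary. The KAM theorems of [6, 7] hold below an unspecified N-dependent energy. Perpetual beating has been proved for the quintic NLS equation at small amplitude [8].

We construct exact periodic orbits that beat or breathe forever, at the energies E ~ 1/N considered in [2]. Their envelopes are the doubly periodic NLS solutions of Akhmediev, Eleonskii and Kulagin [9]. The main step is to show that a single quantity controls the resonances of the beat with the envelope modes and with the short-wave phonons.

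We borrow the third-order stationary equation and the squared eigenfunctions from [10, 11], and the period-preserving deformations of spectral curves from [12, 13]. Removing resonances by varying a parameter is standard [14].

## 2. The model and the envelope equation

Let N be even, let the total momentum vanish, and put r_j = q_{j+1} − q_j. The particle energies are e_j = p_j²/2 + V(r_j), with V(r) = r²/2 + αr³/3 + βr⁴/4. The equations of motion are

$$\ddot r=\Delta V'(r),\qquad \sum_j r_j=0,\tag{1}$$

where Δ is the periodic second difference. We fix α and β with β₁ > 0 and write

$$h=\frac{2\pi}{N},\qquad x_j=jh,\qquad \varepsilon^2=\frac{h^2}{6\beta_1},\qquad \kappa=\frac{8\alpha^2}{3\beta_1}.$$

Brackets ⟨·⟩ denote the spatial mean. To leading order (Appendix A), the envelope of the π-mode depends on τ ≈ h²t/4 and obeys

$$iu_\tau+u_{xx}+2|u|^2u=0,\qquad x\in\mathbb R/2\pi\mathbb Z.\tag{2}$$

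In this approximation e_j = 2ε²|u(x_j,τ)|². The conserved mass M = ⟨|u|²⟩ therefore measures the excitation level: X = 4MX_c. The effective particles of [2] are

$$\psi_{1,2}=\big(\langle u\rangle\pm\sqrt2\langle u\cos x\rangle\big)/\sqrt2,$$

and an LPT is a motion with ψ₂(0) = 0.

## 3. Exact exchange and exact localization

Take three numbers of one of the following types:

- (E) z₃ > 0, and z₂ = z̄₁ is not real;
- (L) 0 < z₁ < z₂ < z₃.

Using principal roots, put γ = 2(z₁+z₂+z₃) and d = 4√z₁√z₂√z₃ > 0. Define u₀ by

$$u_0''+2u_0^3-\gamma u_0=d,\qquad u_0(0)=\sqrt{z_1}+\sqrt{z_2}+\sqrt{z_3},\qquad u_0'(0)=0.\tag{3}$$

The minimal period of u₀ is analytic in z and homogeneous of degree −1/2. Setting it equal to 2π gives two connected analytic surfaces, 𝓔 and 𝓛.

The solution u of (2) with datum u₀ is known [9, 10]. At all times it satisfies

$$u_{xxx}+6|u|^2u_x-\gamma u_x=0,\tag{4}$$

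because (4) is the stationary equation of a flow commuting with (2). It has the form u = e^{iφ(τ)}(Q(x,τ) + iη(τ)), with real φ, Q, η and φ(0) = η(0) = 0, where

$$\varphi_\tau=\gamma-4\eta^2,\qquad \eta_\tau=4s_1s_2s_3,\qquad Q_{xx}+2Q^3+(6\eta^2-\gamma)Q=\eta_\tau .\tag{5}$$

Here s_i = (z_i − η²)^{1/2} is continued analytically in τ. The function Q is even in x and decreases from s₃+s₁+s₂ at x = 0 to s₃−s₁−s₂ at x = π. The function η first returns to zero at

$$\tau_*=\frac12\int_0^{\eta_{\max}}\Big[\prod_i(z_i-\eta^2)\Big]^{-1/2}d\eta ,$$

where η²_max = z₃ on 𝓔 and η²_max = z₁ on 𝓛.

On 𝓔 the root s₃ changes sign, and Q(x,τ\*) = −u₀(x+π). The two halves of the ring have then exchanged their energies. On 𝓛 we always have s₃ > s₂ > |s₁|, so the unique maximum of |u| stays at x = 0.

The two surfaces share the boundary z₁ = z₂ = z₀ > 0, z₃ = z₀ + 1/4. There M = z₃, and u₀ is the peak profile of the Akhmediev separatrix:

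$$u_0=\frac{1}{2(\sqrt M-\sqrt{M-1/4}\,\cos x)}-\sqrt M .\tag{6}$$

Also, M → 0 on 𝓔 as z₃ → 0 and z₁, z₂ → −1/4. By connectedness, 𝓔 contains every level X > 0 and 𝓛 contains every level X > X_c.

**Theorem.** *Let β₁ > 0. Every nonempty open subset of 𝓔 or 𝓛 contains an arc I, on which τ\* is constant, with the following property. For every sufficiently large even N, and every u ∈ I outside a subset of measure O(1/N), equation (1) has a solution of period 2T, with T = (τ\*N²/π²)(1+O(1/N)), such that*

$$\sup_{t\in\mathbb R}\max_j\Big|e_j(t)-\frac{4\pi^2}{3\beta_1N^2}\,\big|u(x_j,\tau_*t/T)\big|^2\Big|\le \frac{C}{N^3}.\tag{7}$$

*On 𝓔 the exchange is exact: r_{j+N/2}(t+T) = r_j(t) for all j and t. On 𝓛 the most energetic particle stays within o(N) sites of j = 0, and e₀(t) − e_{N/2}(t) ≥ 1/(CN²) for all t.*

In particular, every member of either family with ψ₂(0) = 0 is a limit of exact orbits. These members are the untruncated counterparts of the LPTs.

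We can locate the point where they meet the separatrix. Put Y\* = (X/X_c)^{1/2}. The profile (6) has

$$\langle u_0\rangle=1-Y_*/2,\qquad \langle u_0\cos x\rangle=\big[(Y_*-1)/(Y_*+1)\big]^{1/2}.$$

Along the boundary, ψ₂(0) therefore changes sign exactly once, at the root in (1,2) of

$$Y_*^3-3Y_*^2-8Y_*+12=0,\qquad\text{that is, } X\approx1.398\,X_c .\tag{8}$$

By continuity, both exchanging and localized LPTs accumulate at this point. For them, (8) replaces the value 16X_c/9. Their initial profiles contain higher harmonics, so (8) is not a statement about truncated three-mode data.

## 4. Absence of resonances in the envelope

Define a by aτ\* = φ(τ\*) + π on 𝓔 and by aτ\* = φ(τ\*) on 𝓛. Put v = e^{−iaτ}u. This function is real at τ = 0 and τ = τ\*. Hence v(−τ) = v̄(τ), and v has period 2τ\*. On 𝓔 we also have v(x+π, τ+τ\*) = v(x,τ). Set

$$b=a+\kappa M,\qquad \chi=4M-a.$$

**Lemma 1.** *On an open dense subset of each surface, db∧dτ\* ≠ 0 and dχ∧dτ\* ≠ 0.*

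*Proof.* Let f = a + kM with k = κ or k = −4. By analyticity it suffices to show that df∧dτ\* is not identically zero.

Near the common boundary use coordinates (z₀,t), with z₁,₂ = z₀ ∓ t on 𝓛 and z₁,₂ = z₀ ± it on 𝓔. Take 1 ≤ z₀ ≤ 2. As t → 0 we have τ\* → ∞ uniformly, and the time average of η² tends to z₀. By (5), a → γ − 4z₀ = 2z₃, so f → (2+k)(z₀+1/4).

For a large generic value of τ\*, the level set contains an arc joining the sides z₀ = 1 and z₀ = 2 close to t = 0. Since k ≠ −2, f is not constant on this arc. ∎

Every open set thus contains an arc on which τ\* is a constant rational multiple of π, b is a parameter, and χ′ = dχ/db ≠ 0. We fix such an arc. On it,

$$iv_\tau+v_{xx}+2|v|^2v+\kappa\langle|v|^2\rangle v=bv .\tag{9}$$

The linearization of (9) at fixed b is

$$iw_\tau+w_{xx}+(4|v|^2-a)w+2v^2\bar w+\kappa\langle\bar vw+v\bar w\rangle v=0.\tag{10}$$

Let 𝒟 map a real even datum w(0) to Im w(τ\*). Let 𝒟_K be the same map for the Galerkin truncation of (10) to the modes cos mx, m ≤ K.

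**Lemma 2.** *In the operator norm of every H^s,*

$$\mathcal D=\mathcal D_K\oplus\operatorname{diag}\big(\sin(\chi-m^2)\tau_*\big)_{m>K}+O(1/K).$$

*Proof.* Write (10) as w_τ = i(∂_x²+χ)w + Bw. The entries of B decay faster than any power of |m−m′|. Its diagonal w → w entries decay faster than any power of m, because |v|² − M has zero mean.

Every other entry with max(m,m′) > K oscillates at frequency m² − m′² or m² + m′² − 2χ. For large K these frequencies are at least K in modulus. One integration by parts in τ shows that all these entries contribute O(1/K). ∎

**Proposition 3.** *For all but countably many b, 𝒟 is invertible on every H^s.*

*Proof.* Since τ\* ∈ πℚ, the numbers sin(χ−m²)τ\* take finitely many values. They are all nonzero outside a discrete set of b. By Lemma 2, 𝒟 is then Fredholm of index zero on every H^s, so its kernel does not depend on s. Let 𝒦 be the corresponding finite-dimensional space of smooth solutions of (10). They are real at τ = 0 and τ\*, and hence 2τ\*-periodic. Suppose that 𝒦 ≠ 0.

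*A commuting operator.* Linearize (4):

$$\mathcal Aw=w_{xxx}+6|v|^2w_x+12\operatorname{Re}(\bar vw)v_x-\gamma w_x .$$

Call (10) without its last term the local equation. The operator 𝒜 maps solutions of the local equation to solutions. Phase invariance gives 𝒜(iv) = 0, and conservation of mass gives Re⟨v̄𝒜w⟩ = 0.

If w solves (10), then ⟨v̄w+vw̄⟩ is constant and w − iκ⟨v̄w+vw̄⟩τv solves the local equation. Thus 𝒜w solves both equations. At τ = 0 and τ\*, 𝒜 preserves real functions, and it always reverses parity. Therefore 𝒜² maps 𝒦 into itself, and it has an eigenvalue 4y² on the complexification of 𝒦.

*The case y = 0.* At τ = 0, on real functions, 𝒜 = ∂_xℋ with ℋ = ∂_x² + 6u₀² − γ. If 𝒜²w = 0, then ℋ∂_xℋw is constant and odd, hence zero. So ∂_xℋw is a multiple of u₀′, and ℋw is a linear combination of u₀ and 1.

This is the variational equation of (3) with respect to (γ, d, u₀(0)), which are local coordinates in place of z. Since w(0) is even and 2π-periodic, it is a tangent vector δu₀ to the surface. The corresponding solution of (10) is w = δv + i δb τv. Varying the condition Im v(τ\*) = 0 gives

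$$\operatorname{Im}w(\tau_*)=-\delta\tau_*\operatorname{Im}v_\tau+\tau_*\,\delta b\;v .$$

At τ = τ\* we have Im v_τ = (γ−a)v ± d. This is linearly independent of the nonconstant function v. Hence δτ\* = δb = 0, and w = 0 by Lemma 1. So this case does not occur.

*The case y ≠ 0.* One of 𝒜w ± 2yw is nonzero. After changing the sign of y if necessary, we obtain a doubly periodic solution of the complexified local equation with 𝒜w = 2yw.

We use the Lax system Ψ_x = 𝖴Ψ, Ψ_τ = 𝖵Ψ, where

$$\mathsf U=\begin{pmatrix}-i\lambda&v\\-\bar v&i\lambda\end{pmatrix},\qquad 
\mathsf V=\begin{pmatrix}-2i\lambda^2+i|v|^2-\frac{ia}2&2\lambda v+iv_x\\-2\lambda\bar v+i\bar v_x&2i\lambda^2-i|v|^2+\frac{ia}2\end{pmatrix}.$$

The Lax matrix 𝖶 of the flow (4) is traceless, with 𝖶₂₁(λ) equal to minus the complex conjugate of 𝖶₁₂(λ̄), and

$$\mathsf W_{11}=4i\lambda^3+i\lambda(\gamma-2|v|^2)+\bar vv_x-v\bar v_x,$$
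$$\mathsf W_{12}=-4\lambda^2v-2i\lambda v_x+v_{xx}+2|v|^2v-\gamma v .$$

It satisfies 𝖶_x = [𝖴,𝖶] and 𝖶_τ = [𝖵,𝖶]. Evaluating its determinant at x = τ = 0 shows that its eigenvalues lie on the smooth curve

$$y^2=-16\prod_i(\lambda^2+z_i).\tag{11}$$

A solution with 𝖶Ψ = yΨ has Floquet multipliers μ₁ over the period 2π in x and μ₂ over the period 2τ\* in τ. They are analytic on (11) and in b, and they are inverted by y → −y. On the sheet y ~ 4iλ³ the eigenvector is (1, v̄/2iλ + O(λ⁻²)). This gives the convergent expansions

$$\log\mu_1=-2\pi i\Big(\lambda+\frac{M}{2\lambda}+O(\lambda^{-2})\Big),\qquad \log\mu_2=-2i\tau_*\Big(2\lambda^2+\frac a2+O(\lambda^{-1})\Big).\tag{12}$$

For fixed y, the equation 𝒜w = 2yw is a third-order system for the pair (w, w̄). Its solution space has dimension six and carries two commuting period maps Π₁ and Π₂.

The squared eigenfunctions (Ψ₁², −Ψ₂²) belong to this space, one for each of the six roots λ of (11). Their multipliers are (μ₁², μ₂²). By (12), these six pairs are distinct for an open set of large y. By analyticity in y it follows that, for every y and every t, the eigenvalues of Π₁ + tΠ₂ are the six numbers μ₁² + tμ₂². A common fixed vector therefore forces

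$$\mu_1^2=\mu_2^2=1\tag{13}$$

at some point of (11) with y ≠ 0.

*The solutions of (13) are isolated.* Consider

$$J=\partial_b\log\mu_1\,\partial_\lambda\log\mu_2-\partial_b\log\mu_2\,\partial_\lambda\log\mu_1 .$$

It is unchanged under y → −y, so it is a single-valued function of λ. Near a branch point, log μ_i = const + y g_i(λ,b) with g_i analytic. The singular terms, proportional to y_b y_λ, cancel in J. Thus J is entire, and (12) and Liouville's theorem give

$$J\equiv-2\pi\tau_*(4M'-a')=-2\pi\tau_*\chi'\neq0 .$$

The map (λ,b) ↦ (log μ₁, log μ₂) is therefore locally injective, and (13) holds for only countably many b. ∎

The operator 𝒟 is norm-continuous in b. We let I be a compact subarc on which it is invertible. All constants below are uniform on I.

## 5. Absence of resonances with the phonons

Choose an integer n\* such that

$$n_*=\frac{8\tau_*}{\pi h^2}+O(1/h),\qquad n_*\equiv N/2 \pmod 2,\qquad \frac{hn_*}{2}\equiv h^{1/4}+O(h)\pmod 1.\tag{14}$$

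This is possible because a step of 2 in n\* changes hn\*/2 by h. For b ∈ I put

$$\Omega=2+\frac{h^2b}{4},\qquad T=\frac{\pi n_*}{\Omega},\qquad \nu=\frac{\tau_*}{T},\qquad \theta=\Omega t,\qquad \tau=\nu t .$$

Then ν = (h²/4)(1+O(h)) and ∂_bT = −τ\*/2 + O(h).

Appendix A constructs an approximate solution r^a of (1) with residual O(h¹⁴). It has zero mean, is even in j, and is even in time about t = 0 and t = T. Moreover,

$$c:=V''(r^a)-1=\sum_n(-1)^{nj}e^{in\theta}c_n(x_j,\tau),\qquad c_{-n}=\bar c_n,$$

$$c_1=2\alpha\varepsilon v+O(h^2),\qquad c_2=3\beta\varepsilon^2v^2+O(h^3),$$
$$c_0=\varepsilon^2\big[6\beta|v|^2-4\alpha^2(|v|^2-M)\big]+O(h^3).\tag{15}$$

The sum is finite, and the remaining coefficients are O(h³).

Expand an even, zero-mean perturbation R in the orthonormal cosines f_k(j) ∝ cos kj, k = h, 2h, …, π. With ω_k = 2 sin(k/2), define

$$\zeta_k^\pm=(R_k\mp i\dot R_k/\omega_k)/\sqrt{2\omega_k}.$$

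The linearized chain becomes ζ̇ = (iΛ + P)ζ, where Λ = diag(σω_k), σ = ±1, and

$$P_{k\sigma,k'\sigma'}=\tfrac{i\sigma}{2}\sqrt{\omega_k\omega_{k'}}\,\langle c\,f_kf_{k'}\rangle .$$

The condition Ṙ = 0 reads Im ζ⁺ = 0. Norms of ζ are ℓ² norms.

**Proposition 4.** *For b outside a set of measure O(h), the problem*

$$\dot\zeta=(i\Lambda+P)\zeta+g,\qquad \operatorname{Im}\zeta^+(0)=\operatorname{Im}\zeta^+(T)=0$$

*has a unique solution for each continuous g with g⁻ the conjugate of g⁺. It satisfies sup‖ζ‖ ≤ Ch⁻⁵ sup‖g‖.*

*Proof.* Put m_k = (π−k)/h and K = h^{−1/8}. Call the modes with m_k ≤ K the core.

Appendix B gives a near-identity change of variables that preserves the boundary conditions. Up to a remainder of norm O(h⁶), it separates the core from the other modes and diagonalizes the latter. It also yields two facts.

(i) In the variables e^{−iθ}ζ⁺ and the time τ, the generator on the core differs by o(1) in norm from the Galerkin truncation of (10).

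(ii) Outside the core, the modulus of ζ_k⁺ changes by a bounded factor on [0,T], and its phase advances by

$$\Theta_k=\omega_k\Big\{T\big[1+(3\beta-2\alpha^2)\varepsilon^2M\big]+O\Big(\frac hk+\frac1{m_k}\Big)\Big\}.\tag{16}$$

The error bound in (16) also holds after one differentiation in b.

By (i), Lemma 2 and Proposition 3, the core problem has a uniformly bounded inverse. For the other modes we need |sin Θ_k| ≥ h³.

For long sound waves, k = mh with m < K, equations (14) and (16) give

$$\Theta_k\equiv\pi mh^{1/4}+O(m^3h)\pmod\pi .$$

Hence |sin Θ_k| ≥ h^{1/4} for all b.

For all remaining modes, use (3β − 2α²)ε² = h²(4+κ)/8 and χ = (4+κ)M − b. Then

$$\partial_b\Theta_k=\frac{\omega_k\tau_*}{2}\big[(4+\kappa)M'-1+o(1)\big]=\frac{\omega_k\tau_*}{2}\big[\chi'+o(1)\big].\tag{17}$$

The quantity χ′ that appeared in J thus moves all these phases monotonically. Since ω_k ≳ h, each mode violates |sin Θ_k| ≥ h³ on a set of b of measure O(h²). There are at most N/2 modes, so the excluded set has measure O(h).

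Outside this set, the propagator of the decoupled system is bounded and its shooting map has an inverse of norm O(h⁻³). Duhamel's formula gives sup‖ζ‖ ≤ Ch⁻³T sup‖g‖, and T = O(h⁻²). The O(h⁶) remainder is absorbed by a Neumann series. ∎

## 6. From the envelope to the particles

We now prove the theorem. Seek r = r^a + R with Ṙ(0) = Ṙ(T) = 0. This is the problem of Proposition 4, with g consisting of the residual and the nonlinear terms.

The residual contributes O(h^{−3/2}h¹⁴) to ‖g‖. The nonlinear terms have the form ΔO(R²), and max_j|R_j| ≤ Ch^{−1/2}‖ζ‖. They therefore contribute O(h^{−1/2}‖ζ‖²), with Lipschitz constant O(h^{−1/2}‖ζ‖).

On the ball sup‖ζ‖ ≤ h⁶, the resulting fixed-point map has values of norm O(h^{13/2}) and Lipschitz constant O(h^{1/2}). It has a unique fixed point.

All velocities of this solution vanish at t = 0 and t = T. By time reversibility it is even about both instants, so it is 2T-periodic.

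Uniformly in time, Appendix A gives

$$r_j=\varepsilon(-1)^j(ve^{i\theta}+\text{c.c.})+O(h^2),\qquad p_j=-\varepsilon(-1)^j(ive^{i\theta}+\text{c.c.})+O(h^2).$$

Hence e_j = 2ε²|v|² + O(h³), which is (7). The statements for 𝓛 follow from (7) and Section 3.

On 𝓔, the approximation satisfies r^a_{j+N/2}(t+T) = r^a_j(t). The function r_{j+N/2}(t+T) therefore solves the same boundary value problem in the same ball. By uniqueness it equals r_j(t). ∎

## 7. Conclusion

Complete energy exchange and breathing localization both occur as exact, permanent motions of the asymmetric chain. The renormalized constant β₁ determines their energy profiles for all time. The asymmetry also shifts the carrier frequency through κ, but this shift cancels from the resonance condition (17).

The theorem concerns particular orbits, whose envelopes are dense in the two elliptic families. We have not proved that they are stable, we have not treated β₁ ≤ 0, and our lower bound on N is not explicit.

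## Appendix A. Multiple scale expansion

Put r_j = ε²S + (−1)^jεY, where S and Y are functions of (θ, x_j, τ). Let D = Ω∂_θ + ν∂_τ, and let Δ_h be the second difference with step h. Equation (1) holds if

$$D^2S=\Delta_h\Phi,\qquad \Phi=S+\alpha Y^2+\varepsilon^2(\alpha S^2+3\beta SY^2)+\varepsilon^4\beta S^3,$$

$$D^2Y=-(4+\Delta_h)\big[Y+\varepsilon^2(2\alpha SY+\beta Y^3)+3\beta\varepsilon^4S^2Y\big].$$

We solve these equations in formal powers of h, treating ν₁ in ν = (h²/4)(1+hν₁) as a bounded parameter. The coefficients are trigonometric polynomials in θ, smooth and even in x, 2τ\*-periodic in τ, and even under (θ,τ) → (−θ,−τ). We require that Y contain only odd harmonics in θ, that S contain only even ones, and that ⟨S⟩ = 0. Subscripts denote harmonics.

For |n| ≥ 3, the equation for Y_n has leading coefficient 4 − 4n² ≠ 0. For n ≠ 0, the equation for S_n has leading coefficient −4n². These harmonics are O(h²) and are determined recursively.

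The zeroth harmonic satisfies Φ₀ − ⟨Φ₀⟩ = ν²Δ_h⁻¹∂_τ²S₀. Here ν²Δ_h⁻¹ is a power series starting at order h². This determines S₀ recursively, and

$$S_0=-2\alpha\big(|Y_1|^2-\langle|Y_1|^2\rangle\big)+O(h^2).$$

The first harmonic of the equation for Y then reads

$$ih^2\partial_\tau Y_1+h^2\partial_x^2Y_1+4\varepsilon^2\big(3\beta_1|Y_1|^2+4\alpha^2\langle|Y_1|^2\rangle\big)Y_1-(\Omega^2-4)Y_1=O(h^3).$$

After division by h², its leading order is (9), so we take Y₁ = v + O(h).

Each further coefficient of Y₁ solves (10) with a known forcing that is periodic and satisfies F(−τ) = F̄(τ). Since 𝒟 is invertible, there is a unique smooth solution that is real at 0 and τ\*. It extends periodically by reflection and depends smoothly on b.

On 𝓔, uniqueness makes all coefficients invariant under (x,τ) → (x+π, τ+τ\*). Together with n\* ≡ N/2 (mod 2), this gives the symmetry used in Section 6.

We truncate the series at a sufficiently high order and discard spatial harmonics above N/4. The second operation costs O(h^∞) and makes Σ_j r^a_j = 0 exact. This defines r^a, and (15) follows by substitution.

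## Appendix B. Separation of the phonons

**Sizes.** Expand matrices in harmonics e^{inθ}, and call an entry even or odd according to n. Put q = (k−k′)/h for even entries and q = (π−k−k′)/h for odd ones.

A part of a matrix has *size* s_k if its entries are bounded by C_l s_k(1+|q|)^{−l} for every l. We require the same bound for all τ-derivatives, with or without one b-derivative.

The weights used below change by at most a factor C(1+|q|) between k and k′. Thus sizes multiply, and the operator norm is at most C max s_k. Odd entries with |q| > h^{−1/4} are O(h^∞) and are moved to the remainder.

Let ϱ_k = h + min(k, π−k). The even part P_e of P has size h². The odd part P_o has size h√ϱ_k.

**Divisors.** The divisor of an entry is

$$\mathsf D=\sigma\omega_k-\sigma'\omega_{k'}-n\Omega .$$

We keep the diagonal entries with n = 0, and the entries with k, k′ in the core and n = σ − σ′. For all other entries,

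$$|\mathsf D|\gtrsim\varrho_k\ \ (n\text{ odd}),\qquad |\mathsf D|\gtrsim h^2\max(m_k,K)\ \ (n\text{ even}).\tag{B1}$$

For odd n we may assume k ≤ k′. The divisor can be small only if k is small and n = −σ′. In that case |𝖣| ≥ ω_k − O(k² + h^{3/2}) ≳ k.

For even n there are three cases in which the divisor can be small:

- If n = 0 and σ = σ′, then |𝖣| ≳ h²(m_k + m_{k′}).
- If n = 0 and σ ≠ σ′, then |𝖣| ≳ h.
- If n = σ − σ′ ≠ 0, then |𝖣| ≳ h² max(m_k, m_{k′})².

This proves (B1). Also ∂_b𝖣 = O(h²), so division by 𝖣 respects the derivative bounds.

**Elimination.** To remove a set of entries, take G = iP/𝖣 on that set and substitute ζ → (1+G)ζ. The perturbation becomes

$$(1+G)^{-1}\big(P^{\rm rest}+PG-\nu\,\partial_\tau G\big),$$

where P^{rest} consists of the entries not removed. We expand the inverse to a high finite order.

Our sets of entries are invariant under (σ,σ′,n) → (−σ,−σ′,−n). Hence G respects reality and time reversal. At t = 0 and t = T it commutes with ζ⁺ ↔ ζ⁻, so the boundary conditions are preserved.

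First remove P_o, with a generator G₁ of size h/√ϱ_k. The new perturbation is

$$Z=P_e+P_oG_1,$$

which has size h², plus an odd part of size h^{5/2} and an even part of size h³.

Next remove, repeatedly, all entries that are not kept. Suppose these have size h²t (even) and h^{5/2}t (odd), initially with t = 1. By (B1), the generator has size t/max(m_k,K) (even) and h^{3/2}t (odd). One step therefore replaces t by Ct/K. It changes the kept entries by O(h²t/max(m_k,K)).

After finitely many steps the remainder has norm O(h⁶). The kept entries equal those of Z up to O(h²/max(m_k,K)).

**The core.** Write c^{(n)}_{kk′} = ⟨(−1)^{nj}c_n f_k f_{k′}⟩. In P_oG₁ the intermediate mode k″ is a long sound wave. The leading terms have divisor ±ω_{k″} + O(h²K²). Summing over the two signs gives

$$-i\sum_{k''}c^{(1)}_{kk''}\,c^{(-\sigma')}_{k''k'}$$

for the entry (k,+; k′,σ′), with error o(h²). The mode k″ = 0 is absent from this sum.

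Let w be the envelope of e^{−iθ}ζ⁺, and put 𝓘 = v̄w + vw̄. On the core, Z acts as the projection of

$$i\big[c_0w+c_2\bar w-4\alpha^2\varepsilon^2v(\mathcal I-\langle\mathcal I\rangle)\big].$$

By (15), up to o(h²), this equals

$$\frac{ih^2}{4}\big[(4|v|^2+\kappa M)w+2v^2\bar w+\kappa\langle\mathcal I\rangle v\big].$$

Finally, ω_k − Ω = −(h²/4)(m_k² + b) + O(h⁴K⁴). These formulas prove (i).

**The other modes.** Up to O(h⁶), the diagonal entry of Z with σ = + is

$$\frac{i\omega_k}{2}\Big[\langle c_0f_k^2\rangle+\sum_{k'}|c^{(1)}_{kk'}|^2\,\Gamma_{kk'}\Big],\qquad 
\Gamma_{kk'}=\sum_\pm\frac{\omega_{k'}^2}{(\omega_k\pm\Omega)^2-\omega_{k'}^2}.$$

Put ξ = Ω² − ω_k² − ω_{k′}². Since k + k′ = π − hq, we have ξ = O(h(1+|q|)² min(ω_k, ω_{k′})). Therefore

$$\Gamma_{kk'}=-\frac{1+\xi/2\omega_k^2}{1-\xi^2/4\omega_k^2\omega_{k'}^2}=-1+O\big((1+|q|)^2h/k\big).$$

By (15) and Parseval's identity, the bracket equals

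$$(6\beta-4\alpha^2)\varepsilon^2M+O\big(h^2(h/k+1/m_k)\big).$$

The later correction O(h²/m_k) is at most Cω_kh²(h/k + 1/m_k). Integration over [0,T] gives (16). The perturbation is O(h²), so the modulus changes by a bounded factor. This proves (ii).

## References

1. L. I. Manevitch, V. V. Smirnov, Phys. Rev. E 82 (2010) 036602.
2. V. V. Smirnov, D. S. Shepelev, L. I. Manevitch, arXiv:1208.1064.
3. K. W. Sandusky, J. B. Page, Phys. Rev. B 50 (1994) 866.
4. G. Schneider, Appl. Anal. 89 (2010) 1523.
5. G. James, J. Nonlinear Sci. 13 (2003) 27.
6. B. Rink, Commun. Math. Phys. 218 (2001) 665.
7. A. Henrici, T. Kappeler, Commun. Math. Phys. 278 (2008) 145.
8. E. Haus, M. Procesi, KAM for beating solutions of the quintic NLS, arXiv:1609.01684.
9. N. N. Akhmediev, V. M. Eleonskii, N. E. Kulagin, Theor. Math. Phys. 72 (1987) 809.
10. J. Chen, D. E. Pelinovsky, R. E. White, Phys. Rev. E 100 (2019) 052219.
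11. D. E. Pelinovsky, Front. Phys. 9 (2021) 599146.
12. P. G. Grinevich, M. U. Schmidt, Physica D 87 (1995) 73.
13. M. Kilian, M. U. Schmidt, N. Schmitt, J. Reine Angew. Math. 707 (2015) 45.
14. W. Craig, C. E. Wayne, Commun. Pure Appl. Math. 46 (1993) 1409.
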